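# Minimal models of highly connected manifolds in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a closed $k$-connected manifold of dimension $n\le(\ell+1)k+2$. By results of Miller, Zhou and Emprin, its cochain algebra over a field $K$ has a minimal $A_\infty$-model with $m_i=0$ for $i\ge\ell$, provided $\ell(\ell+1)$ is invertible in $K$. We prove this conclusion unless the characteristic $p$ divides $n-2$ and one of $\ell,\ell+1$ is a multiple of $p$ other than $p$ itself. For odd $p$ we show that the resulting condition on $(\ell,p)$ is necessary. We also show that Miller's formality theorem holds over a field if and only if its characteristic is not $2$.

## 1. Results

Throughout, $k\ge1$, $\ell\ge3$, and $K$ is a field of characteristic $p\ge0$. A *minimal model* of a space $M$ is a strictly unital $A_\infty$-structure $(m_i)_{i\ge2}$ on $H^*(M;K)$ with a strictly unital quasi-isomorphism to $C^*(M;K)$. The *depth* of $M$ over $K$ is the least $r\ge2$ such that some minimal model has $m_i=0$ for all $i>r$. Depth $2$ means formality.

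**Previous results.** Consider the following statement.

> $D(\ell,K)$: for every $k\ge1$, every closed $k$-connected manifold of dimension $n\le(\ell+1)k+2$ has depth at most $\ell-1$ over $K$.

In characteristic zero, this is due to Miller [Mi] for $\ell=3$, Crowley–Nordström [CN] for $\ell=4$, and Zhou [Z] in general. Further characteristic-zero refinements are in [FL, Le].

The best result I know in positive characteristic is the main geometric theorem of Emprin [E1, §3], which gives the bound when $\ell$ and $\ell+1$ are invertible in $K$. Her later paper [E2] extends Stasheff's related puncturing criterion to other rings, again under invertibility hypotheses.

**New results.** Call the integers $2p,3p,\dots$ the *proper multiples* of a prime $p$. When $p=0$ there are none.

**Theorem A.** *Let $M$ have the homotopy type of a simply connected finite complex. Suppose that $H^*(M;K)$ satisfies Poincaré duality in dimension $n\le(\ell+1)k+2$ and vanishes in degrees $1,\dots,k$. Then $M$ has depth at most $\ell-1$ over $K$, unless both of the following hold:*

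1. *$p>0$ and $p$ divides $n-2$;*
2. *some $j\in\{\ell,\ell+1\}$ with $jk\le n-2$ is a proper multiple of $p$.*

For example, the bound holds over every field when $n-2$ is prime to $\ell(\ell+1)$. In characteristic $2$, where the hypothesis of [E1] is never satisfied, it holds for all odd $n$.

**Theorem B.**

(a) *There is a simply connected closed smooth $6$-manifold of depth $4$ over every field of characteristic $2$.*

(b) *Let $j$ be a proper multiple of an odd prime $p$. There is a $2$-connected closed smooth $(2j+2)$-manifold of depth $j$ over every field of characteristic $p$.*

The two theorems immediately give the following.

**Corollary C.** *If $p\ne2$ or $\ell\le4$, then $D(\ell,K)$ holds if and only if neither $\ell$ nor $\ell+1$ is a proper multiple of $p$. In particular, Miller's theorem $D(3,K)$ holds if and only if $p\neq2$. Closed $k$-connected manifolds of dimension at most $4k+1$ are formal over every field.*

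I do not decide $D(\ell,K)$ for $p=2$ and $\ell\ge5$.

**Method.** The proof in [E1] uses a cyclic identity taken from Zhou's commutative setting. Our proof is independent of it. We use constant loops to show that the differential of the top generator is infinitely divisible by Connes' periodicity operator. Only periodic words can support such a class.

Several ideas come from earlier work. Normalizing the top cell by automorphisms goes back to Stasheff [St], and analysing the cyclic bicomplex by rows in characteristic $p$ follows Kaledin [Kal]. The case $j=p$ was suggested by Kraines' formula for $p$-fold Massey powers [Kra]. The examples were suggested by Schedler's torsion classes $r^p/p$ for preprojective algebras [Sc].

## 2. Preliminaries

### Tensor models

We use standard facts about Adams–Hilton models [AH, FHT, Kad]. Let $X$ be a simply connected finite complex. The dual of the reduced bar construction of a minimal model is a free dg algebra $(T_X,\delta)$ on $s^{-1}\widetilde H_*(X;K)$. Here $\delta=\delta_2+\delta_3+\cdots$, where $\delta_i$ is dual to $m_i$ and sends generators to combinations of words of length $i$.

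These *tensor models* are the minimal free models of $C_*(\Omega X;K)$, and they are unique up to isomorphism. A map of spaces induces a map of tensor models whose linear part is the map on homology. Conjugating $\delta$ by an algebra automorphism with identity linear part gives another tensor model.

In §§2–4, $M$ is as in Theorem A. The bound on $n$ is used only in §4. Put $d=n-2$ and write a tensor model as
$$T=T(V\oplus Kz),\qquad |z|=d+1,\qquad V=V_k\oplus\dots\oplus V_{d-k}.$$
We may assume $V\ne0$. Both $\delta V$ and $\delta z$ lie in $T(V)$, and
$$\delta v=0\ \text{ if } |v|\le2k,\qquad |\delta v|\le d-k-1\ \text{ for } v\in V.\tag{1}$$

We write $(\delta V)$ for the ideal generated by $\delta V$. The symbol $\equiv$ denotes congruence modulo the span of graded commutators.

### Cyclic homology

Let $A$ be an augmented dg algebra with augmentation ideal $A_+$. Its reduced cyclic homology $HC_*(A)$ is computed by the cyclic bicomplex $CC(A)$ [Lo].

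This bicomplex has $A_+^{\otimes m}$ in row $m\ge1$ and column $a\ge0$. The vertical maps are $b$ in even columns and $-b'$ in odd columns. The horizontal maps are $1-t$ out of odd columns and $N=1+t+\dots+t^{m-1}$ out of positive even columns. Here $t$ is $(-1)^{m-1}$ times the rotation with Koszul signs.

Columns $0$ and $1$ form the reduced Hochschild complex, and column $1$ is the bar complex. The operator $S$ deletes the first two columns.

Now let $U$ be a connected graded algebra with zero differential. Then $CC(U)$ splits by internal degree. We grade $CC(U)_d$ by $q=a+m-1$ and call its homology $HC_q(U)_d$. In particular,
$$HC_0(U)_d=U_d/[U,U]_d.$$
Given a homogeneous basis of $U_+$, a *monomial* is a tensor product of basis elements.

**Lemma 1.** *Let $Q$ be a subquotient of the bicomplex $CC(U)_d$ that has, in every column, the same rotation-stable set of monomials as a basis. Suppose that $p=0$, or that none of these monomials is a $p$-th tensor power. Then $H_q(Q)=0$ for $q\ge d$.*

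*Proof.* Row $m$ computes the homology of the cyclic group $C_m$. Its coefficient module is a sum of modules induced from stabilizers of monomials. A monomial with stabilizer of order $h$ is an $h$-th tensor power, so $h$ is invertible in $K$. Thus each row is exact in positive columns. Only rows $m\le d$ are nonzero. ∎

### Constant loops

Over any commutative ring, the Hochschild and cyclic homology of $C_*(\Omega M)$ are the ordinary and $S^1$-equivariant homology of the free loop space $LM$, and Connes' exact sequence is the Gysin sequence [G, BuF; Lo, §7.3]. The identification comes from the cyclic bar construction. Under it, projection to the ordinary bar construction corresponds to evaluation $LM\to M$.

Constant loops give an equivariant map $M\to LM$ that is a section of evaluation. The images of the classes $[M]\times[\mathbb{CP}^i]\in H_*(M\times BS^1)$ therefore give classes
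$$\gamma_i\in HC_{n+2i}(T),\qquad S\gamma_{i+1}=\gamma_i.$$
The class $\gamma_0$ has a representative in columns $0$ and $1$. Its part in column $1$ represents the nonzero class $[M]\in\operatorname{Tor}^T_n(K,K)$.

## 3. The top cell and periodicity

Let $\rho:T(V)\to U$ be a dg algebra map to a connected graded algebra with zero differential. Put $\bar U=U/U_{\ge d}$. Sending $z$ to $0$ extends $\rho$ to a dg algebra map $\bar\rho:T\to\bar U$.

The kernel of $CC(U)_d\to CC(\bar U)_d$ is the first row,
$$U_d\xleftarrow{\,0\,}U_d\xleftarrow{\,1\,}U_d\xleftarrow{\,0\,}\cdots.$$
Hence $HC_q(U)_d\cong HC_q(\bar U)_d$ for $q\ge2$. Let $\gamma_i^U\in HC_{2i+2}(U)_d$ correspond to the component of $\bar\rho_*\gamma_i$ of internal degree $d$.

**Proposition 2.** *There is $\lambda\in K^\times$ such that, for all $i\ge0$,*
$$S^{i+1}\gamma_i^U=\lambda\,[\rho(\delta z)]\quad\text{in }HC_0(U)_d.$$

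*Proof.* Since $S\gamma^U_{i+1}=\gamma^U_i$, it suffices to take $i=0$. Represent $\gamma_0$ in columns $0$ and $1$, and let $y_m\in T_+^{\otimes m}$ be its components in column $1$. They form a bar cycle, so $\delta y_1=\pm b'y_2$.

Taking the linear part of the length-one component identifies $\operatorname{Tor}_n^T(K,K)$ with $Kz$. Thus $y_1=\lambda z+y$ with $\lambda\ne0$ and $y\in T(V)$. The tensor $y_2$ has internal degree $d$, so it does not involve $z$. Consequently
$$b'(\rho^{\otimes2}y_2)=\pm\lambda\,\rho(\delta z).$$

The image of our cycle in $CC(\bar U)_d$ is a pair $(x_0,x_1)$, with $x_1=\rho^{\otimes2}y_2$ in column $1$. To lift it to a cycle of $CC(U)_d$, add $x_2=\pm b'x_1$ in row $1$ and column $2$, where $N$ is the identity. Then $S$ sends the lift to $x_2$. Absorb the sign into $\lambda$. ∎

**Corollary 3.** *Suppose $d\ge4k$, and put $P=V_{d-2k}$. The part of $\delta_3z$ containing exactly one letter from $P$ is congruent modulo commutators to a sum $\sum_a u_a\,\delta u'_a$, with $u_a\in P$ and $u'_a\in V_{2k+1}$.*

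*Proof.* By (1), no letter from $P$ occurs in $\delta V$. So $U=T(V)/(\delta V)$ is graded by the number of letters from $P$.

The summand of $CC(U)_d$ with exactly one such letter contains no proper tensor powers. By Lemma 1 and Proposition 2, the corresponding part of $\delta z$ is congruent to an element of $(\delta V)$.

Rotate the letter from $P$ to the front. The remaining factor lies in $(\delta V)_{2k}=\delta V_{2k+1}\subset V_k^{\otimes2}$. Now take the components of length three. ∎

## 4. Proof of Theorem A

Assume that conditions 1 and 2 do not both hold. Minimal models extend along field extensions, so we may take $K$ to be a prime field.

If $p>0$, choose $T$ as follows. Take a finitely generated Adams–Hilton model over $\mathbb Z_{(p)}$. Cancel pairs of generators until the linear part of its differential is divisible by $p$. Call the result $\widetilde T$, and put $T=\widetilde T/p$.

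Since $d\le(\ell+1)k$, (1) gives $\delta_iV=0$ for $i\ge\ell$. Also $\delta_iz=0$ for $i\ge\ell+2$. We must remove $\delta_\ell z$ and $\delta_{\ell+1}z$. Put $\kappa=d-\ell k\le k$. If $\kappa<0$ there is nothing to do, so assume $\kappa\ge0$.

**Proposition 4.** *There is a decomposable $y\in T(V)_{d+1}$ such that the components of $\delta(z-y)$ of length at least $\ell$ are sums of commutators.*

*Proof.* Define the *excess* of a word to be its degree minus $k$ times its length. Excess is additive and nonnegative. The words of excess greater than $\kappa$ span an ideal $J\subset T(V)$. In degree $d$ these are exactly the words of length less than $\ell$. Set
$$U=T(V)/\bigl(J+(\delta V)\bigr).$$

*Step 1: reduction to $HC_0$.* It suffices to show that $[\delta z]=0$ in $HC_0(U)_d$. Indeed, $\delta z$ is then congruent to an element of $J$ plus a sum of terms $w(\delta v)w'$.

If $\delta v\ne0$, then $v$ has excess at least $k+1$ by (1), so $v\in J$. Hence $w(\delta v)w'=\pm\delta(wvw')$ modulo $J$. This produces $y$, which is decomposable because $V_{d+1}=0$.

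*Step 2: a quotient bicomplex.* Let $U^{(a)}$ be the image of the span of the words of excess at least $a$. This is a multiplicative filtration with $U^{(\kappa+1)}=0$. Choose a homogeneous basis of $U_+$ adapted to it.

For a basis element $u$, let $\varepsilon(u)$ be the largest $a$ with $u\in U^{(a)}$. The quotient $U^{(a)}/U^{(a+1)}$ is spanned by words of excess exactly $a$. Therefore
$$|u|=k\operatorname{wt}(u)+\varepsilon(u)$$
for an integer $\operatorname{wt}(u)\ge1$, the *weight* of $u$.

The monomials with $\sum\varepsilon>\kappa$ span a subbicomplex of $CC(U)_d$ whose first row is zero. Let $Q$ be the quotient. Then $H_0(Q)=HC_0(U)_d$, and $S$ acts on $Q$. By Proposition 2, it suffices to show that $\gamma_i^U$ maps to zero in $H_{2i+2}(Q)$ for large $i$.

A monomial of $Q$ of total weight $j$ satisfies $0\le d-jk\le\kappa$. So $j\in\{\ell,\ell+1\}$ and $jk\le d$. If $p=0$, or if no such monomial is a $p$-th power, Lemma 1 finishes the proof.

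If a monomial is a $p$-th power, then $p$ divides both $d$ and $j$. Our assumption forces $j=p$.

*Step 3: the case $j=p$.* Now $p\ge3$, and $e=d/p$ satisfies $k\le e<2k$ and $e-k\le\kappa$. Thus $U_e=V_e$. The only $p$-th power monomials of $Q$ are the $u^{\otimes p}$ with $u\in V_e$.

Project $U$ to the square-zero algebra $K\oplus V_e$. This induces a surjection
$$Q\to Q'=CC(K\oplus V_e)_d,$$
and $Q'$ consists of the single row $V_e^{\otimes p}$. By Lemma 1 applied to the kernel, this surjection is a homology isomorphism in large degrees.

The image of $\gamma_i^U$ lies in column $a=2i+3-p$, which is even, and positive for large $i$. The homology of $Q'$ there is $\ker N/\operatorname{im}(1-t)$. Free orbits of monomials contribute nothing to this group. So we need only show that the coefficients of the diagonal monomials $u^{\otimes p}$ vanish in a representative.

Let $(L,\delta_1)$ be the complex of indecomposables of $\widetilde T$, so that $\delta_1L\subset pL$. Since $L_d=0$, the class $[M]$ lifts to $\mathbb Z_{(p)}$, and hence so does $\gamma_i$.

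Map this lift to $CC(\mathbb Z_{(p)}\oplus L)$, where $L$ has zero multiplication. That complex is the direct sum of its rows. In row $p$ we get a cycle with components $y_a,y_{a-1},y_{a-2}$ in columns $a,a-1,a-2$, of internal degrees $d,d+1,d+2$. They satisfy
$$Ny_a=\pm\delta_1y_{a-1},\qquad (1-t)y_{a-1}=\pm\delta_1y_{a-2}\in pL^{\otimes p}.\tag{2}$$

For a linear form $\phi:L_e\to\mathbb Z_{(p)}$, put $\Phi=\phi^{\otimes p}$. As $p$ is odd, $\Phi t=\Phi$. Hence
$$\Phi N=p\Phi,\qquad \Phi\delta_1=p\Psi N,\qquad\text{where }\Psi=p^{-1}\Phi\circ(\delta_1\otimes1^{\otimes(p-1)})$$
takes values in $\mathbb Z_{(p)}$.

The first equation of (2) gives $\Phi(y_a)=\pm\Psi(Ny_{a-1})$. The second says that $y_{a-1}$ is $t$-invariant modulo $p$, so $Ny_{a-1}$ is divisible by $p$. Thus $\Phi(y_a)$ is divisible by $p$ for every $\phi$, and all diagonal coefficients vanish modulo $p$. ∎

### Removing the commutators

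Replace $z$ by $z-y$. In a homogeneous basis $(v_a)$ of $V$, write
$$\omega=\delta_2z=\sum\omega_{ab}v_av_b.$$
By Poincaré duality the matrix $(\omega_{ab})$ is invertible. Graded commutativity of the cup product gives $\omega_{ab}=-(-1)^{|v_a||v_b|}\omega_{ba}$. So the elements $v_a^*=\sum_b\omega_{ab}v_b$ form a basis of $V$, and every degree-zero derivation $D$ satisfies
$$D\omega=\sum_a[Dv_a,v_a^*].\tag{3}$$

Every commutator in $T(V)$ is a sum of commutators with a generator. By (3), we can therefore choose $D$ with $DV\subset V^{\otimes(\ell-1)}$ and $D\omega=-\delta_\ell z$.

Conjugate $\delta$ by the automorphism $v\mapsto v+Dv$, $z\mapsto z$. On $V$ the change has length at least $\ell$, so it vanishes by (1). The new $\delta_\ell z$ is zero.

If $d<(\ell+1)k$ we are done. Otherwise the new component of length $\ell+1$ is
$$\delta_{\ell+1}z+D\delta_3z,$$
plus $(D\otimes D)\omega$ when $\ell=3$. We treat the three terms in turn.

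- The term $\delta_{\ell+1}z$ is a sum of commutators.
- When $\ell=3$ and $d=4k$, our assumption excludes $p=2$. So $(D\otimes D)\omega=\frac12\sum\omega_{ab}[Dv_a,Dv_b]$.
- The derivation $D$ kills letters of degree below $(\ell-1)k=d-2k$. Thus only the part of $\delta_3z$ described in Corollary 3 contributes to $D\delta_3z$. Since $Du_a\in V_k^{\otimes(\ell-1)}$ is a cycle,
$$D\delta_3z\equiv\sum_a(Du_a)\,\delta u'_a=\delta y',\qquad y'=\sum_a\pm(Du_a)u'_a.$$

The element $\delta y'$ has pure length $\ell+1$. After replacing $z$ by $z-y'$, we still have $\delta_\ell z=0$, and $\delta_{\ell+1}z$ is a sum of commutators.

Use (3) once more, now with $DV\subset V^{\otimes\ell}$, to remove $\delta_{\ell+1}z$. All other changes vanish for degree reasons. This proves Theorem A. ∎

## 5. Proof of Theorem B(a)

### The manifold

Let $Y$ be a wedge of three copies of $\mathbb{CP}^\infty\times\mathbb{CP}^\infty$, with degree-two generators $x_\alpha,y_\alpha$ for $\alpha=1,2,3$. Put
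$$q_\alpha=x_\alpha^2+x_\alpha y_\alpha+y_\alpha^2.$$
Let $\eta\in H_6(Y;\mathbb Z)$ take the values $1,-1,0,1$ on $x_\alpha^3,\ x_\alpha^2y_\alpha,\ x_\alpha y_\alpha^2,\ y_\alpha^3$, for each $\alpha$. Then
$$\eta\cap q_\alpha=0,\qquad \langle Sq^2q_\alpha,\eta\rangle=\langle x_\alpha^2y_\alpha+x_\alpha y_\alpha^2,\eta\rangle=1\in\mathbb F_2.\tag{4}$$

Let $X$ be the homotopy fibre of $(q_1-q_3,q_2-q_3):Y\to K(\mathbb Z,4)^2$. The fibre of $X\to Y$ is $K(\mathbb Z,3)^2$. Its homology in degrees $3,4,5$ is $\mathbb Z^2,\ 0,\ (\mathbb Z/2)^2$, and the last group is detected by $Sq^2$ of the fundamental classes.

In the Serre spectral sequence, $\eta$ can support only two differentials. They are given by cap product with the classes $q_\alpha-q_3$ and by evaluation on $Sq^2(q_\alpha-q_3)$. Both vanish by (4), so $\eta$ lifts to $H_6(X;\mathbb Z)$.

Every integral class of degree six is represented by a closed oriented smooth manifold [Th]. Since $X$ is simply connected, surgeries on $0$- and $1$-spheres make this manifold simply connected. We obtain $M\to Y$ representing $\eta$, with $q_1=q_2=q_3$ in $H^4(M)$.

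From now on use $\mathbb F_2$ coefficients. The six classes $x_\alpha,y_\alpha\in H^2(M)$ are linearly independent, as their triple products show.

### A quadruple product

Write
$$\tau_\alpha=x_\alpha\otimes x_\alpha+x_\alpha\otimes y_\alpha+y_\alpha\otimes y_\alpha=\sum_iX_{\alpha i}\otimes Y_{\alpha i},\qquad Z_\alpha=\sum_{\beta\ne\alpha}\tau_\beta.$$
Then $m_2(Z_\alpha)=0$ and $Z_1+Z_2+Z_3=0$. Define $c=c'+c''\in H^2(M)^{\otimes4}$ by
$$c'=\sum_\alpha\tau_\alpha\otimes Z_\alpha=\sum_\alpha Z_\alpha\otimes\tau_\alpha=Z_1\otimes Z_2+Z_2\otimes Z_1,$$
$$c''=\sum_{\alpha,i}Y_{\alpha i}\otimes Z_\alpha\otimes X_{\alpha i}.$$

Rotation exchanges $c'$ and $c''$, so $c$ is rotation invariant. Multiplying any two adjacent factors kills $c$, because $m_2(Z_\alpha)=0$ and classes from different wedge summands have product zero.

**Lemma 5.** *Some minimal model has $m_4(c)\ne0$.*

*Proof.* Model $M\to Y$ by a simplicial map to a simplicial wedge. Use normalized cochains, with differential $\partial$. Represent $x_\alpha,y_\alpha$ by cocycles pulled back from the $\alpha$-th summand. Keep the same notation for these cocycles and for $q_\alpha=\sum_iX_{\alpha i}Y_{\alpha i}$.

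A natural multilinear cochain operation vanishes if two of its arguments are positive-degree cochains from different summands. This is because every simplex maps into a single summand.

Construct a minimal model and a quasi-isomorphism $(f_i)$ by Kadeishvili's induction [Kad]. Let $f_1$ select the above representatives, and take $f_2=0$ on pairs from different summands. Put
$$h_\alpha=f_2(Z_\alpha),\qquad A_{\alpha i}=f_3(Y_{\alpha i}\otimes Z_\alpha),\qquad B_{\alpha i}=f_3(Z_\alpha\otimes X_{\alpha i}).$$
Since $H^5(M)=0$, the operation $m_3$ vanishes on $H^2(M)^{\otimes3}$. The morphism equations give
$$\partial h_\alpha=\sum_{\beta\ne\alpha}q_\beta,\qquad \partial A_{\alpha i}=Y_{\alpha i}h_\alpha,\qquad \partial B_{\alpha i}=h_\alpha X_{\alpha i}.$$
Also $h_3=h_1+h_2$.

In the equation of arity four, the terms involving $m_2$ or $m_3$ vanish on $c$. So $m_4(c)$ is represented by
$$\mu=(f_1\cup f_3+f_2\cup f_2+f_3\cup f_1)(c)=[h_1,h_2]+\sum_{\alpha,i}\bigl([A_{\alpha i},X_{\alpha i}]+[B_{\alpha i},Y_{\alpha i}]\bigr).$$

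Write $\sim$ for equality modulo coboundaries. Steenrod's formula
$$\partial(u\cup_iv)=\partial u\cup_iv+u\cup_i\partial v+u\cup_{i-1}v+v\cup_{i-1}u$$
gives
$$\mu\sim\partial h_1\cup_1h_2+h_1\cup_1\partial h_2+\sum_{\alpha,i}\bigl((Y_{\alpha i}h_\alpha)\cup_1X_{\alpha i}+(h_\alpha X_{\alpha i})\cup_1Y_{\alpha i}\bigr).$$

Consider the operation
$$\Theta(u,v,h)=(vh)\cup_1u+(hu)\cup_1v+h\cup_1(uv).$$
It is a cycle of degree one in the surjection operad, since its boundary contains each of $uvh$, $vhu$, $huv$ twice. This operad acts naturally on cochains and is acyclic in positive degrees [BeF]. So $\Theta$ is the boundary of an operation $\Xi$, and
$$\Theta(X_{\alpha i},Y_{\alpha i},h_\alpha)\sim\Xi(X_{\alpha i},Y_{\alpha i},\partial h_\alpha)=0.$$
The last equality holds because $\partial h_\alpha$ comes from the other two summands.

The sum over $\alpha,i$ may therefore be replaced by
$$\sum_\alpha h_\alpha\cup_1q_\alpha=h_1\cup_1\partial h_2+h_2\cup_1\partial h_1.$$
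It follows that
$$\mu\sim\partial h_1\cup_1h_2+h_2\cup_1\partial h_1\sim\partial h_2\cup_2\partial h_1=(q_1+q_3)\cup_2(q_2+q_3)=q_3\cup_2q_3.$$
This represents $Sq^2q_3$, which is nonzero by (4). ∎

### Conclusion

View $c$ as a linear form on $T(V)_4$, supported on $V_1^{\otimes4}$. It kills commutators because it is rotation invariant. It kills $(\delta V)$ because its adjacent products vanish and $V_4=0$. By Lemma 5,
$$\delta z\notin(\delta V)+[T(V),T(V)].\tag{5}$$

Property (5) survives field extension. It also survives isomorphisms of tensor models, since these preserve $T(V)$ and send $z$ to $\lambda z+y$ with $\lambda\ne0$ and $y\in T(V)$. So (5) holds in every tensor model over $K$.

On the other hand, $x^2=Sq^1Sq^2x=0$ for $x\in H^3(M;\mathbb F_2)$, because $M$ is oriented. Thus $(\omega_{ab})$ is symmetric with zero diagonal, and $\delta_2z\equiv0$. Every word of $\delta_3z$ has exactly one letter from $V_2$, so Corollary 3 shows that $\delta_3z$ is congruent to an element of $(\delta V)$.

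Hence (5) forces $\delta_4z\ne0$ in every tensor model. Higher operations vanish for degree reasons, so the depth is $4$. ∎

## 6. Proof of Theorem B(b)

Let $j=ps$ with $p$ odd and $s\ge2$. Put $k=2$, $d=2j$ and $n=2j+2$. We construct a manifold for each $g\ge1$. Here *bounded* means bounded independently of $g$ and $K$.

### The manifolds

Let $Y$ be a wedge of copies of $\Sigma\mathbb{CP}^p$, indexed by pairs $(\alpha,i)$ with $1\le\alpha\le g$ and $1\le i\le s$. By the Bott–Samelson theorem, $H_*(\Omega Y)$ is a tensor algebra on generators of even degree. Call its degree-two generators $a_{\alpha,i}$, and their span $W$.

Let $c_\alpha:(\mathbb{CP}^p)^{\wedge s}\to\Omega Y$ be the iterated Samelson product of the canonical maps indexed by $(\alpha,1),\dots,(\alpha,s)$. Let $\zeta=c_1\cdots c_g$ be the pointwise product. Let $X$ be the mapping cone of its adjoint $\Sigma(\mathbb{CP}^p)^{\wedge s}\to Y$.

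The standard basis of $\widetilde H_*((\mathbb{CP}^p)^{\wedge s})$ is indexed by $\mu\in\{1,\dots,p\}^s$. Denote its images under $c_\alpha$ and $\zeta$ by $c_{\alpha,\mu}$ and $\zeta_\mu$. They are decomposable. The coproduct on $H_*((\mathbb{CP}^p)^s)$ gives
$$1+\sum_\mu\zeta_\mu\theta^\mu=\prod_{\alpha=1}^g\Bigl(1+\sum_\mu c_{\alpha,\mu}\theta^\mu\Bigr),\tag{6}$$
where the $\theta_i$ are commuting variables with $\theta_i^{p+1}=0$.

The element $c_{\alpha,\mu}$ has degree $2|\mu|\ge2s$ and involves only generators with index $\alpha$. For $\mu=(1,\dots,1)$ it is $[a_{\alpha,1},[a_{\alpha,2},\dots,a_{\alpha,s}]]$.

The Adams–Hilton model of the cone of a map between suspensions [Lem] shows that $T_X$ is obtained from $H_*(\Omega Y)$ by freely adjoining odd generators $b_\mu$ with $\delta b_\mu=\zeta_\mu$. The space $X$ is $2$-connected, has torsion-free homology, and has bounded even Betti numbers. Moreover $H_n(X;\mathbb Z)=\mathbb Z$, with generator corresponding to $\mathrm{top}=(p,\dots,p)$.

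Spin bordism has no odd torsion. So the $p$-local Atiyah–Hirzebruch spectral sequence of $X$ collapses, and there is a closed spin $n$-manifold $M\to X$ representing a multiple of this generator prime to $p$. By surgery below the middle dimension [Kre, §3], we may assume that
$$M\to X\times B\mathrm{Spin}$$
is $(j+1)$-connected. In particular, $M$ is $2$-connected.

Let $T(V\oplus Kz)$ be **any** tensor model of $M$, and let $\varphi$ be the induced map to $T_X$. Use $\varphi$ to identify $V_2$ with $W$. We will show that $\delta_jz\ne0$ when $g$ is large.

### The relations

Let $\pi:T(V)\to F=T(V_{\rm even})$ kill the odd generators. Let $R\subset F$ be the ideal generated by $\pi\delta V_{\rm odd}$. By parity, $T(V)\to F/R$ is a dg algebra map, where the target has zero differential.

**Lemma 6.** *The ideal $R$ has a bounded number of homogeneous generators, all of degree less than $d$. In degrees at most $2s$, it is spanned by one element $r\in W^{\otimes s}$.*

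*Proof.* Take any family of odd-degree elements $\tilde v$ spanning $V_{\rm odd}$ modulo decomposables. By induction on degree, the elements $\pi\delta\tilde v$ generate $R$.

Odd generators correspond to even homology of $M$, and $H_*(B\mathrm{Spin};K)$ is concentrated in even degrees. Connectivity and Poincaré duality therefore bound the even Betti numbers of $M$, except possibly in degree $j+1$.

In that degree, if it is even, the image in $H_{j+1}(X\times B\mathrm{Spin};K)$ has bounded dimension. By the relative Hurewicz theorem, the kernel is spanned by spherical classes. For those classes we can choose $\tilde v$ to be a cycle. This proves the first assertion.

Since $2s+2\le j$, the $(2s+2)$-skeleta of $X$ and $B\mathrm{Spin}$ lift to $M$, and together they span its even homology through degree $2s+2$. In this range choose the $\tilde v$ to be images of generators of their tensor models.

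All generators for the skeleton of $B\mathrm{Spin}$ are odd. So $\pi$ kills their images and the images of their differentials. The skeleton of $X$ has one odd generator, $b_{(1,\dots,1)}$, whose differential gives $r$. ∎

**Lemma 7.** *In $F$, the element $\pi\delta z$ is congruent modulo commutators to the sum of an element of $T(W)$, a linear combination of $p$-th powers of homogeneous elements, and a bounded number of products of two homogeneous elements of positive degree.*

*Proof.* Put $A=F/(r)$. The kernel of $A\to F/R$ lies in degrees greater than $2s=d/p$. Choose a homogeneous basis of $A_+$ containing a basis of this kernel.

A monomial of degree $d$ with a factor in the kernel is not a $p$-th power. By Lemma 1, $HC_q(A)_d\cong HC_q(F/R)_d$ for large $q$. Proposition 2 now shows that $[\pi\delta z]$ lifts to a class $o\in HC_0(A)_d$ in the image of $S$.

By Connes' exact sequence, $Bo=0$ in $HH_1(A)$. Hence every derivation of $A$ into a bimodule sends $o$ to zero modulo commutators.

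Write $V_{\rm even}=W\oplus V'$ and $A_W=T(W)/(r)$, so that $A$ is the free product of $A_W$ and $T(V')$. Use the derivation $A\to A\otimes V'\otimes A$ that kills $A_W$ and sends $v\in V'$ to $1\otimes v\otimes1$.

The part of $A/[A,A]$ with $m\ge1$ letters from $V'$ is $\bigl((V'\otimes A_W)^{\otimes m}\bigr)_{C_m}$. On it, this derivation induces the norm map. All degrees are even, so the kernel of the norm is spanned by monomials whose stabilizer has order divisible by $p$. These are $p$-th powers.

Thus $o$ is represented by an element of $A_W$ plus a combination of $p$-th powers. Finally, if $r_1,\dots,r_C$ generate $R$, every element of $R_d$ is congruent to a sum $\sum_{i=1}^C r_iw_i$. Lemma 6 bounds $C$. ∎

Let $\pi_X:T_X\to T(W)$ kill all generators outside $W$, and put
$$Z_g=\pi_X\zeta_{\rm top}\in W^{\otimes j}.$$
There are two algebra maps $F\to T(W)$ that fix $W$.

- The first kills $V'$. It sends $\pi\delta z$ to $\delta_jz$.
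- The second is induced by $\pi_X\varphi$. We have $\varphi(z)=\lambda b_{\rm top}+y$, with $\lambda\ne0$ and $y$ decomposable. So this map sends $\pi\delta z$ to $\lambda Z_g+\pi_X\delta y$. The last term lies in the ideal generated by the elements $\pi_X\zeta_\mu$ with $\mu\ne\mathrm{top}$, of which there are fewer than $p^s$.

Apply both maps to Lemma 7 and subtract. The element of $T(W)$ cancels. Let $t$ now be the unsigned rotation of $W^{\otimes j}$. Its norm $N$ kills commutators and $p$-th powers. Therefore, **if $\delta_jz=0$**, then
$$NZ_g=\sum_{i=1}^{C}N(u_iv_i)\tag{7}$$
for a bounded $C$ and homogeneous $u_i,v_i$ of positive length.

### Ruling out (7)

The next argument is a linear-algebra analogue of a Ramsey argument of Alon and Beigel [AB].

**Lemma 8.** *For every $C$ there is a $g$ such that (7) is impossible over every field of characteristic $p$.*

*Proof.* Suppose otherwise, and take a nonprincipal ultraproduct over $g$ of the fields and of the coefficients in (7). By (6), the coefficient of a fixed word in $Z_g$ is eventually constant. We obtain a coefficientwise identity
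$$NZ=\sum_{i=1}^CN(u_iv_i)\tag{8}$$
over a field of characteristic $p$. Here $Z,u_i,v_i$ are homogeneous, possibly infinite, combinations of words in the letters $a_{\alpha,i}$ with $\alpha\in\mathbb N$.

Call a function on $\mathbb N^s$ *split* if it is a product of two functions of complementary nonempty sets of variables. Naslund proved that, over any field, the indicator function of the diagonal in $\{1,\dots,m\}^s$ is not a sum of fewer than $m$ split functions [N, §2.2]. Hence the indicator $\Delta$ of the diagonal in $\mathbb N^s$ is not in the span of the split functions.

Choose a linear form $E$ on functions on $\mathbb N^s$ that kills split functions and satisfies $E(\Delta)=1$. A function that vanishes when all its arguments are large is a finite sum of split functions, so $E$ kills it too.

For a function $G$ of $\alpha^1,\dots,\alpha^p\in\mathbb N^s$, put
$$\Lambda G=E_{\alpha^1}\cdots E_{\alpha^p}G,$$
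applying $E_{\alpha^p}$ first. This depends only on the values of $G$ at *increasing tuples*, meaning those in which every entry of $\alpha^{i+1}$ exceeds every entry of $\alpha^i$.

For $\alpha\in\mathbb N^s$, define the *block* $w(\alpha)=a_{\alpha_1,1}\cdots a_{\alpha_s,s}$. For $x$ of length $j$, set
$$\mathcal L(x)=\sum_{\sigma\in\mathfrak S_p}\ \sum_{0\le i<s}\Lambda\Bigl(\text{coefficient in $x$ of }t^i\bigl(w(\alpha^{\sigma1})\cdots w(\alpha^{\sigma p})\bigr)\Bigr).$$
Since $t^s$ permutes the blocks cyclically, the words in this sum fall into full sets of $j$ rotations. Thus $\mathcal L(x)$ depends only on $Nx$.

*We have $\mathcal L(Z)=1$.* By (6), each word of $Z$ is a concatenation of runs of length at least $s$. The first index is constant within each run and strictly increases from run to run.

At an increasing tuple, each index occurs at most $s$ times in a test word. A nonzero coefficient therefore requires that every $\alpha^m$ be diagonal, that $\sigma$ be the identity, and that $i=0$. The coefficient is then $1$. So $\mathcal L(Z)=E(\Delta)^p=1$.

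*We have $\mathcal L(uv)=0$ when $u,v$ are homogeneous of positive length.* Fix $(\sigma,i)$. The coefficient in question is a coefficient of $u$ times a coefficient of $v$. Applying $E$ to a block that lies entirely in one factor preserves this product form. Applying $E$ to a block that meets both factors gives zero.

If $i\ne0$, the first and last letters come from the same block, so the term vanishes. Thus a nonzero term requires that $i=0$ and that $u$ have length $bs$ with $0<b<p$.

In that case the term depends only on the relative orders of $(\sigma1,\dots,\sigma b)$ and of $(\sigma(b+1),\dots,\sigma p)$. Each pair of relative orders arises from $\binom pb$ permutations, and $\binom pb=0$ in the field.

Applying $\mathcal L$ to (8) gives $1=0$, a contradiction. ∎

For this $g$, every tensor model of $M$ over every field of characteristic $p$ has $\delta_jz\ne0$. Higher operations vanish for degree reasons, so $M$ has depth $j$. This proves Theorem B(b). ∎
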